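# Constraint on the CKM angle α from the combined CP asymmetries of B⁰ → π⁺π⁻ and B⁰ → ρ^±π^∓ decays

Claude

*Autonomous unpublished manuscript*

**Abstract.** We constrain the CKM angle α from the measured CP asymmetries of $B^0\to\pi^+\pi^-$ and $B^0\to\rho^\pm\pi^\mp$, combined so that the largest part of the penguin amplitude cancels. We find that: (a) an exact identity relates α and the asymmetries to the sum of three penguin-to-tree ratios; (b) in QCD factorization the chirally enhanced scalar penguin of the pion drops out of this sum, together with its SU(3) breaking, and the $\pi\pi$, $\rho\pi$, $\pi\rho$ and $\rho\rho$ penguins obey a sum rule that includes weak annihilation; and (c) present data give $\alpha=(89.5\pm1.6_{\rm exp}\pm2.1_{\rm th})^\circ$. The total uncertainty of $2.6^\circ$ is smaller than that of the existing direct determinations. The theoretical error is an estimate and not a rigorous bound.

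## I. INTRODUCTION

The angle α is the least precisely measured angle of the unitarity triangle, although the CP asymmetries of $B^0\to\pi^+\pi^-$ are now well known [1]:

$$S_{\pi\pi}=-0.666\pm0.029,\qquad C_{\pi\pi}=-0.311\pm0.030 .\tag{1}$$

The obstacle is the penguin amplitude, which shifts the apparent value of α by about $20^\circ$. For $B^0\to\rho^\pm\pi^\mp$ the averages are [1]

$$\begin{gathered}S=0.06\pm0.07,\quad \Delta S=0.01\pm0.08,\quad A=-0.11\pm0.03,\\ C=-0.03\pm0.06,\quad \Delta C=0.27\pm0.06 .\end{gathered}\tag{2}$$

In Ref. [2], Lü and Xiao took the penguin-to-tree ratio $r$ from QCD factorization and left its strong phase δ free. With the first data they obtained $87^\circ\le\alpha\le131^\circ$ for $r=0.31$.

Most later determinations remove the penguin by isospin [3], and Belle II has recently added the mixing-induced asymmetry of $B^0\to\pi^0\pi^0$ to this program [4]. The HFLAV average is $(84.1^{+3.7}_{-3.0})^\circ$. In Ref. [5], however, Žlebčík found a sign mismatch in its $\rho\pi$ Dalitz input. The corrected average and the $B\to\rho\rho$ result [6] are

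$$\alpha=(87.0^{+11.8}_{-4.7})^\circ,\qquad \alpha_{\rho\rho}=(92.6^{+4.5}_{-4.7})^\circ .\tag{3}$$

A second line of work estimates the penguin instead. SU(3) partners have been used separately for $\pi\pi$ [7], $\rho\pi$ [8] and $\rho\rho$ [9]. In Ref. [10], Beneke computed the penguin in each channel and averaged the three results to $\gamma=(71\pm5)^\circ$ at known β.

Beneke and Neubert [11] showed that the scalar penguin changes sign when the meson that takes the spectator quark is a vector. A related parity rule was proposed earlier by Lipkin [12]. We use this known sign to eliminate the scalar penguin between $\pi\pi$ and $\rho\pi$, so that its size and phase need not be known. To our knowledge this combination, the four-term sum rule and the resulting determination are new.

In Sec. II we derive the identity for α. In Sec. III we derive the cancellation and the sum rule. Sec. IV contains the numerical constraint, and Sec. V the conclusions.

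## II. CP ASYMMETRIES OF B → π⁺π⁻ AND B → ρ^±π^∓ DECAYS

Consider $\bar B^0\to M_1^+M_2^-$, where each $M_i$ is a pion or a longitudinal ρ. The meson $M_1=u\bar d$ takes the spectator quark and $M_2=d\bar u$ is emitted. Subscripts on hadronic quantities are always in the order $M_1M_2$. With $\lambda_q=V_{qb}V_{qd}^*$, unitarity gives

$$\bar A=X\,(\lambda_u\hat t-\lambda_t\hat p),\qquad X\propto m_B^2F^{M_1}f_{M_2},\qquad z\equiv-\left|\frac{\lambda_t}{\lambda_u}\right|\frac{\hat p}{\hat t}.\tag{4}$$

Here $F^\pi=f_+(0)$ and $F^\rho=A_0(0)$ are form factors, $f_M$ is a decay constant, and $\hat t\simeq1$. In the notation of Ref. [2], $z_{\pi\pi}=-re^{i\delta}$.

Absorbing the mixing phase into $\bar A$, we have, up to a common phase,

$$\bar A(M_1^+M_2^-)=T\,(e^{i\alpha}-z),\qquad A(M_1^-M_2^+)=T\,(e^{-i\alpha}-z).\tag{5}$$

The CP-averaged branching ratio and the direct asymmetry $c=(|A|^2-|\bar A|^2)/(|A|^2+|\bar A|^2)$ of this pair are

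$$\mathcal B=|T|^2n,\qquad c=\frac{2\,{\rm Im}z\,\sin\alpha}{n},\qquad n=1+|z|^2-2\,{\rm Re}z\cos\alpha .\tag{6}$$

Define $\Lambda=(e^{i\alpha}-z)/(e^{-i\alpha}-z)$ and $w=(1+\Lambda)/(1-\Lambda)$. Solving for $z$ gives

$$z=\cos\alpha+i\,w\sin\alpha .\tag{7}$$

This relation is linear, so a cancellation among the $z$'s carries over directly to the $w$'s.

For any final state $f$, the ratio $\lambda_f=\bar A_f/A_f$ follows from its asymmetries:

$$\lambda_f=\frac{D_f+iS_f}{1+C_f},\qquad D_f=\pm\sqrt{1-S_f^2-C_f^2}.\tag{8}$$

For $\pi^+\pi^-$ we have $\lambda_f=\Lambda_{\pi\pi}$, and therefore

$$w_{\pi\pi}=\frac{C_{\pi\pi}+iS_{\pi\pi}}{1-D_{\pi\pi}} .\tag{9}$$

The states $\rho^\pm\pi^\mp$ have $S_\pm=S\pm\Delta S$ and $C_\pm=C\pm\Delta C$, and Eq. (5) gives

$$\lambda_+=\frac{T_{\rho\pi}}{T_{\pi\rho}}\,\frac{e^{i\alpha}-z_{\rho\pi}}{e^{-i\alpha}-z_{\pi\rho}},\qquad \lambda_-=\frac{T_{\pi\rho}}{T_{\rho\pi}}\,\frac{e^{i\alpha}-z_{\pi\rho}}{e^{-i\alpha}-z_{\rho\pi}} .\tag{10}$$

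The tree ratio cancels in the product [13], so $\lambda_+\lambda_-=\Lambda_{\rho\pi}\Lambda_{\pi\rho}$. Inserting $\Lambda=(w-1)/(w+1)$, we obtain

$$W\equiv\frac{1-\lambda_+\lambda_-}{1+\lambda_+\lambda_-}=\frac{w_{\rho\pi}+w_{\pi\rho}}{1+w_{\rho\pi}w_{\pi\rho}} .\tag{11}$$

Now add Eq. (7) for the three decays and take the real part. The result is the exact identity

$$\cos\alpha+Y\sin\alpha=\tfrac13\left({\rm Re}\,N+\epsilon\sin\alpha\right),\tag{12}$$

where

$$Y=-\tfrac13\,{\rm Im}(w_{\pi\pi}+W),\qquad N=z_{\pi\pi}+z_{\rho\pi}+z_{\pi\rho},\qquad \epsilon={\rm Im}(w_{\rho\pi}w_{\pi\rho}W).\tag{13}$$

The quantity $Y$ is measured, and ε is a product of three small numbers. The hadronic problem is thus reduced to the single number ${\rm Re}\,N$. No interference between different ρ bands of the Dalitz plot enters, so the sign problem of Ref. [5] does not arise.

We study the solution near $90^\circ$ and take $D_{\pi\pi}<0$ and $D_\pm<0$. The first sign holds whenever $70^\circ<\alpha<110^\circ$ and $|z_{\pi\pi}|<0.5$, because $D\propto\cos2\alpha-2\,{\rm Re}z\cos\alpha+|z|^2$. The second means that $\arg(T_{\rho\pi}/T_{\pi\rho})$ is near $0$ and not near $180^\circ$, as factorization predicts at leading power [11].

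For later use, the rates and direct asymmetries of the two $\rho\pi$ amplitudes are

$$\begin{aligned}\mathcal B_{\pi\rho}&=\tfrac12(1+\Delta C+AC)\,\mathcal B(\rho^\pm\pi^\mp),& c_{\pi\rho}&=\frac{C+A+A\,\Delta C}{1+\Delta C+AC},\\ \mathcal B_{\rho\pi}&=\tfrac12(1-\Delta C-AC)\,\mathcal B(\rho^\pm\pi^\mp),& c_{\rho\pi}&=\frac{C-A+A\,\Delta C}{1-\Delta C-AC}.\end{aligned}\tag{14}$$

## III. SUM RULE FOR THE PENGUIN AMPLITUDES

We work in QCD factorization [11,14], with massless light quarks in the hard kernels and two-particle distribution amplitudes through twist 3. Each contribution is a kernel convoluted with a distribution amplitude of $M_2$, and with either a $B\to M_1$ form factor or distribution amplitudes of $B$ and $M_1$. Endpoint-divergent integrals are regulated in the same way for π and ρ.

Beyond leading power this is the standard framework, but it is not a theorem of QCD. Within it we use only parity and the conservation of chirality along light-quark lines. The order in $\alpha_s$ is therefore immaterial.

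Let $\eta=+1$ for π and $\eta=-1$ for ρ. We fix the phases of the states so that the left-handed current has the same form for both mesons. Only its axial part creates a pion, and only its vector part creates a longitudinal ρ. At leading twist this gives

$$\begin{aligned}\langle M(k)|\bar q(y)\gamma^\mu(1-\gamma_5)q'(0)|0\rangle&=if_Mk^\mu\!\int_0^1\!dx\,e^{ixk\cdot y}\,\Phi_M(x),\\ \langle M|\bar q(y)\gamma^\mu(1+\gamma_5)q'(0)|0\rangle&=-\eta\,\langle M|\bar q(y)\gamma^\mu(1-\gamma_5)q'(0)|0\rangle .\end{aligned}\tag{15}$$

Bilinears that connect opposite chiralities start at twist 3 for these helicity-zero states.

Similarly, only the scalar density contributes to $B\to\pi$, and only the pseudoscalar density to $B\to\rho$. With the equation of motion, and up to a phase common to both mesons,

$$\langle M_1|\bar u(1-\gamma_5)b|\bar B\rangle=\eta_1\langle M_1|\bar u(1+\gamma_5)b|\bar B\rangle=\eta_1\,\frac{m_B^2F^{M_1}}{m_b}.\tag{16}$$

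At large recoil, every helicity-zero form factor with a right-handed $u$ quark is proportional to this one, up to hard-scattering terms [15]. After division by $X$, all hard-scattering terms carry the factor $\kappa_1=f_Bf_{M_1}/(m_B^2F^{M_1})$.

The amplitude $\hat p$ is generated by the charm current-current, penguin and dipole operators. These have two relevant properties. First, the $d$ field of the flavor-changing vertex is always left-handed. Second, $u$ fields appear only in vector or axial currents. The $u$ quark of $M_1$ and the $\bar u$ of $M_2$ therefore lie on one line of definite chirality.

The left-handed $d$ line either ends in $M_2$ or annihilates the spectator. This leaves the following cases.

1. **The $d$ line ends in $M_2$ and the $u$ line is left-handed.** Then $M_2$ is created by the first current in Eq. (15). The contribution is a function $\mathcal F(M_1,\Phi_2)$. It may depend on $M_1$ in any way, but it does not depend on $\eta_2$.

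2. **The $d$ line ends in $M_2$, the $u$ line is right-handed, and $M_1$ enters through a form factor.** Then $M_2$ is created at twist 3. By Eq. (16) the form factor cancels against $X$, leaving $\eta_1G(M_2)$. This is the scalar penguin.

3. **As in case 2, but $M_1$ enters through its leading-twist amplitude.** The second line of Eq. (15) gives $\eta_1\kappa_1H(M_2,\Phi_1)$.

4. **The $d$ line annihilates the spectator, and the two new quark pairs have equal chirality.** Both mesons are created by left-handed currents, or both by right-handed ones. This gives $\kappa_1(K_L+\eta_1\eta_2K_R)$, where $K_{L,R}$ depend only on $\Phi_1$ and $\Phi_2$.

In every remaining contribution both mesons are created at twist 3. We call their sum $E$. Hence

$$\hat p_{M_1M_2}=\mathcal F(M_1,\Phi_2)+\eta_1\big[G(M_2)+\kappa_1H(M_2,\Phi_1)\big]+\kappa_1\big[K_L+\eta_1\eta_2K_R\big]+E .\tag{17}$$

This structure agrees with the explicit $O(\alpha_s)$ results of Refs. [11,16]. There $\alpha_4=a_4+\eta_1r_\chi^{M_2}a_6$, the $r_\chi^{M_2}$ terms of $A_3^{i,f}$ carry $\eta_1$, and the leading-twist term of $A_2^i$ carries $\eta_1\eta_2$. Equation (17) has three consequences.

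**Cancellation in $N$.** The term $G(\pi)$ cancels exactly in $\hat p_{\pi\pi}+\hat p_{\rho\pi}$, whatever its size and phase. The term $H(\pi)$ cancels when $\kappa_\pi\Phi_\pi=\kappa_\rho\Phi_\rho$. Both therefore drop out of $N$, up to the differences between π and ρ in $\hat t$, κ and Φ.

**Sum rule.** Set $\kappa_\pi=\kappa_\rho$ and $\Phi_\pi=\Phi_\rho$, and form $\hat p_{\pi\pi}+\hat p_{\rho\pi}-\hat p_{\pi\rho}-\hat p_{\rho\rho}$. The terms $\mathcal F$ and $K_L$ cancel between the two choices of $M_2$. The terms $G$, $H$ and $K_R$ cancel between the two choices of $M_1$. Thus

$$z_{\pi\pi}+z_{\rho\pi}=z_{\pi\rho}+z_{\rho\rho}+\Delta,\qquad\text{or}\qquad N=2z_{\pi\rho}+z_{\rho\rho}+\Delta .\tag{18}$$

The remainder Δ comes only from $E$ and from the differences just mentioned. These are moderate. The second Gegenbauer moments of π and ρ are both near 0.12 and agree within lattice errors [17]. The values of κ differ by about 20%, and those of $\hat t$ by an expected 10%. Equation (18) expresses $N$ through the two ratios in which a ρ is emitted, and neither contains $G(\pi)$.

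**Cancellation of SU(3) breaking.** The same argument applies to the penguin decays $B^+\to M_1^+K^{(*)0}$, with an $s$ quark in $M_2$ and without spectator annihilation (case 4). We denote their amplitudes by a prime. The difference $G(\pi)-G(K)$ enters $\hat p_{\pi\pi}-\hat p'_{\pi K}$ and $\hat p_{\rho\pi}-\hat p'_{\rho K}$ with opposite signs. If $N$ is estimated from these decays, the SU(3) breaking of the scalar penguin therefore cancels too.

## IV. CONSTRAINT ON α AND δ

From Eqs. (1) and (2) we find $D_{\pi\pi}=-0.678$, $D_+=-0.968$ and $D_-=-0.953$. Then $\lambda_+\lambda_-=1.059-0.133i$, and

$$w_{\pi\pi}=-0.185-(0.397\pm0.025)\,i,\qquad W=-0.032+(0.062\pm0.073)\,i .\tag{19}$$

This gives $Y=0.112\pm0.026$. The amplitudes in Table I below give $\epsilon=0.002$, which changes α by $0.04^\circ$ and is dropped. The solution of Eq. (12) is

$$\alpha=90^\circ+\arctan Y-\arcsin\frac{{\rm Re}\,N}{3\sqrt{1+Y^2}}\simeq(96.4\pm1.5)^\circ-19.0^\circ\times{\rm Re}\,N .\tag{20}$$

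Apart from the choice of branch, Eq. (20) needs no hadronic model. It can be used with any other estimate of $N$.

We obtain the moduli of the ratios from the strange partners:

$$|z'|^2=R\,n,\qquad R=\left|\frac{V_{td}}{V_{ts}}\right|^2\frac{\tau_{B^0}}{\tau_{B^+}}\left(\frac{f_{M_2}}{f_{K^{(*)}}}\right)^2\frac{\mathcal B(B^+\to M_1^+K^{(*)0})}{\mathcal B_{M_1M_2}} .\tag{21}$$

Phase-space differences and the Cabibbo-suppressed term of the $B^+$ amplitude are at the 2% level and are neglected. The inputs are [1,18,19]

$$\begin{gathered}|V_{td}/V_{ts}|=0.207,\quad \tau_{B^+}/\tau_{B^0}=1.076,\quad f_K/f_\pi=1.193,\\ f_{K^*}/f_\rho=0.96\pm0.04,\quad \mathcal B(\rho^\pm\pi^\mp)=(23.0\pm2.3)\times10^{-6}.\end{gathered}$$

In Eqs. (6) and (21) we set $\alpha=90^\circ$. Iterating moves the final value by less than $0.1^\circ$. Then $n=1/(1-R)$, ${\rm Im}z=cn/2$, and ${\rm Re}z=\pm\sqrt{|z'|^2-({\rm Im}z)^2}$.

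**Table I.** Inputs and penguin-to-tree ratios. Branching ratios are in units of $10^{-6}$. The last row refers to longitudinal polarization.

| $M_1M_2$ | $\mathcal B$ | $c$ | Partner and its $\mathcal B$ | $R$ | ${\rm Im}z$ | ${\rm Re}z$ |
|---|---|---|---|---|---|---|
| ππ | 5.4 ± 0.3 | −0.311 ± 0.030 | $K^0\pi^+$: 23.9 ± 0.6 | 0.124 | −0.177 ± 0.017 | +0.332 ± 0.017 |
| ρπ | 8.4 ± 1.1 | +0.07 ± 0.09 | $K^0\rho^+$: 7.3 ± 1.1 | 0.0244 | +0.035 ± 0.046 | −0.154 ± 0.020 |
| πρ | 14.6 ± 1.6 | −0.13 ± 0.06 | $K^{*0}\pi^+$: 10.1 ± 0.8 | 0.0300 | −0.069 ± 0.031 | +0.162 ± 0.020 |
| ρρ | 27 ± 2 | −0.01 ± 0.08 | $K^{*0}\rho^+$: 4.4 ± 1.0 | 0.0071 | −0.005 ± 0.040 | +0.084 ± 0.015 |

The signs of ${\rm Re}z$ are those predicted by factorization [11,16]. Table I then tests the sum rule:

$${\rm Re}\,\Delta=-0.07\pm0.04,\qquad {\rm Im}\,\Delta=-0.07\pm0.07 .\tag{22}$$

These should be compared with $\sum|z|\simeq0.8$. The imaginary part is essentially independent of SU(3). Reversing the sign of ${\rm Re}z_{\rho\pi}$ or ${\rm Re}z_{\pi\rho}$ would give ${\rm Re}\,\Delta=0.24$ or $0.26$, so the sum rule supports the predicted signs.

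The overall sign is checked by Eq. (7), which gives

$${\rm Re}\left[z_{\pi\pi}-\tfrac12(z_{\rho\pi}+z_{\pi\rho})\right]\simeq(0.43\pm0.04)\sin\alpha .$$

Table I gives $0.33\pm0.02$. The difference corresponds to about 30% SU(3) breaking in the right-handed terms $G+\kappa H$, whose size is about 0.2. This is the kind of effect that cancels in $N$.

We do not set Δ to zero, but keep its measured value by adding the first three rows:

$${\rm Re}\,N'=0.340\pm0.035 .\tag{23}$$

The error is slightly enlarged to allow for the inputs shared by the two $\rho\pi$ rows.

If a true ratio is $z=z'+\delta z$, the entry for ${\rm Re}z$ in Table I is too small, to first order, by

$${\rm Re}\,\delta z+\frac{{\rm Im}z}{{\rm Re}z}\,{\rm Im}\,\delta z .\tag{24}$$

We estimate four such corrections.

(a) *SU(3) breaking in the terms that survive in $N$.* By Eq. (18) these terms add up to about $2z_{\pi\rho}+z_{\rho\rho}$. At leading power each ratio is $z_0\simeq0.072$, from $|\lambda_t/\lambda_u|\simeq2.4$ and the two-loop value ${\rm Re}\,a_4^c\simeq-0.030$ [20]. The power-suppressed remainder is $|2z_{\pi\rho}+z_{\rho\rho}-3z_0|=0.24$. We assign 30% to this remainder and 10% to $3z_0$, giving ±0.075.

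(b) *Incomplete cancellation.* A 30% breaking of the right-handed terms is $g\simeq0.06$, and it enters $\pi\pi$ and $\rho\pi$ with opposite signs. Equation (24) leaves $-0.3\,{\rm Im}\,g$. A 30% mismatch in $\hat t$, κ and Φ leaves another $0.3\,g$. Together they give ±0.03.

(c) *Penguin annihilation.* This is absent from the strange partners. For $\pi\pi$, the measured $\mathcal B(B_s\to\pi^+\pi^-)=0.72\times10^{-6}$ [18], rescaled by $|V_{td}/V_{ts}|^2$, gives $|\delta z|=0.08$. For an unknown phase, the root mean square of Eq. (24) is 0.064. For $\rho\pi$ the left- and right-handed terms subtract, giving a suppression $|C_4-C_6|/|C_4+C_6|\simeq0.1$ [11]. We take ±0.07 in total.

(d) *Electroweak penguins.* The pair shared by the two mesons is $u\bar u$ in the $B^0$ decays and $d\bar d$ in their partners. The Fierz relation between $Q_{9,10}$ and the tree operators [21] gives, for each mode,

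$$\delta z\simeq-\frac32\,\frac{C_9+C_{10}}{C_1+C_2}\left|\frac{\lambda_t}{\lambda_u}\right|\frac{a_2}{a_1}\simeq0.032\,\frac{a_2}{a_1}.$$

Taking ${\rm Re}(a_2/a_1)=0.25\pm0.25$ in all three modes adds $0.024\pm0.024$ to ${\rm Re}\,N$.

**Table II.** Error budget.

| Source | Error on ${\rm Re}\,N$ | Error on α |
|---|---|---|
| Mixing-induced asymmetries | – | 1.5° |
| Rates and direct asymmetries | 0.035 | 0.7° |
| (a) SU(3) breaking | 0.075 | 1.4° |
| (b) Incomplete cancellation | 0.03 | 0.6° |
| (c) Penguin annihilation | 0.07 | 1.3° |
| (d) Electroweak penguins | 0.024 | 0.5° |

Adding errors in quadrature, we have ${\rm Re}\,N=0.364\pm0.035\pm0.11$. Equation (20) gives

$$\boxed{\alpha=(89.5\pm1.6_{\rm exp}\pm2.1_{\rm th})^\circ=(89.5\pm2.6)^\circ .}\tag{25}$$

Equation (7) then fixes the two hadronic parameters of Ref. [2]:

$$r=0.45\pm0.04,\qquad \delta=(155\pm3)^\circ .\tag{26}$$

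Three other evaluations check Eq. (25). Each includes correction (d).

- Setting $\Delta=0$ in Eq. (18) uses no estimate of $z_{\pi\pi}$ or $z_{\rho\pi}$, and gives $88.1^\circ$.
- Setting $N=3z_0$ uses no flavor symmetry, but omits the surviving power corrections. It gives $91.8^\circ$.
- Averaging Eq. (7) over all four modes cancels $G$, $H$ and $K_R$ for both emitted mesons. With $S_{\rho\rho}=-0.18\pm0.11$ [1], it gives $89.6^\circ$.

To show what the combination gains, we apply the same inputs and error assignments to the channels separately, as in Refs. [7,8]. Then $\pi\pi$ alone gives $(93\pm2\pm7)^\circ$, and $\rho\pi$ alone gives $(87.5\pm2.3\pm2.3)^\circ$. Much of the statistical power thus comes from $S$ in $\rho^\pm\pi^\mp$.

The combination reduces the error further and removes the dependence on the scalar penguin. A real error of 0.1 in that amplitude would move the two separate results by about $6^\circ$ and $3^\circ$, in opposite directions. It would move Eq. (25) by at most about $0.6^\circ$.

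The recent Belle II Dalitz analysis of $B\to K\pi\pi$ [22] is not included in Table I. A 20% change in $\mathcal B(K^{*0}\pi^+)$ or $\mathcal B(K^0\rho^+)$ would move α by less than $0.4^\circ$.

## V. CONCLUSION

We have constrained α from $B^0\to\pi^+\pi^-$ and $B^0\to\rho^\pm\pi^\mp$ together. The exact identity (12) involves essentially one hadronic quantity, the sum of three penguin-to-tree ratios. In QCD factorization the scalar penguin of the pion cancels from this sum, and so does its SU(3) breaking. The accompanying sum rule (18) is satisfied by present data to about 10% of the summed moduli.

The result, $\alpha=(89.5\pm2.6)^\circ$, narrows the range of Ref. [2] by a factor of about eight. Its error is a little over half that of the $\rho\rho$ isospin analysis and of the earlier factorization determination [10]. It agrees with the indirect value $(91.2^{+2.0}_{-1.0})^\circ$ quoted in Ref. [5]. Since Eq. (25) does not use the $\rho\rho$ asymmetries, it can be averaged with the $\rho\rho$ result in Eq. (3), which gives $\alpha=(90.3\pm2.3)^\circ$.

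The gain in precision requires more theoretical input than an isospin analysis. The cancellation rests on the factorization framework of Sec. III, and the errors (a)–(d) are estimates. If they were added linearly, the theoretical error would be $3.8^\circ$. The largest experimental error comes from $S$ in $B^0\to\rho^\pm\pi^\mp$, which has so far been measured only by BaBar and Belle. A Belle II measurement would improve the constraint directly.
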